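# The Standard Model and Its Higgs Potential from a Generalized Covariant Derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaves and Morales wrote the lepton sector of the Glashow-Weinberg-Salam model as a lagrangian of two terms built from one covariant derivative, but had to supply the Higgs potential and the Yukawa constants separately. We find all the derivatives, of first degree in the scalar fields, for which their lagrangian has no leftover differentiation operators. They include a nilpotent branch that does produce a potential. With heavy spectator fermions, this branch gives every renormalizable gauge theory. With no additional fields, it gives the whole Standard Model, for arbitrary fermion masses, mixings and Higgs parameters, if and only if there are at least two families and $\sin^2\theta_W=\frac14+\alpha/3\alpha_s<\frac9{20}$. A hermitian version exists with $8\times8$ Dirac matrices, and requires in addition a positive quartic coupling.

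## 1. Introduction

The vector bosons of the Standard Model and their interactions follow from a single object, the covariant derivative. The Higgs sector needs three more ingredients: a kinetic energy, Yukawa terms and a potential. Attempts to absorb these into the covariant derivative go back to the graded group $SU(2/1)$ [1] and to Yang-Mills theories in extra dimensions [2].

Chaves and Morales [3] proposed a way that uses only ordinary Lie groups and traces. Their derivative $D$ contains slashed vector fields together with scalar fields multiplied by $\gamma^5$. Their lagrangian is $\bar\psi iD\psi$ plus a combination of $\mathrm{Tr}^2D^2$ and $\mathrm{Tr}\,D^4$. The combination is chosen to be *restrained*, meaning that no differentiation operator is left acting to the right. With $U(3)$ they obtained the Glashow-Weinberg-Salam (GWS) model for one family of leptons.

That result leaves several things undone. The Higgs potential cancels together with the unrestrained operators and must be put back by hand. The Yukawa constant is adjusted by rescaling the scalars in only one of the two terms, so the terms no longer contain the same $D$. There is a surplus scalar, and there are no quarks. Later versions based on $SU(6)$ accommodate quarks but still have no scalar potential [4]. Other authors have enlarged the derivative with further Dirac structures and have turned to dynamical symmetry breaking [5].

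Related programs obtain a potential from other lagrangians. Connes and Lott use the curvature of a noncommutative connection [6]. The spectral action imposes a sum rule on the fermion masses and, in its minimal form, gives a Higgs mass near 170 GeV, which has been corrected by adding a scalar field [7]. With separate weights for quarks and leptons it fits the gauge couplings but gives about 190 GeV [8]. Sogami's generalized derivative gives $m_H\simeq\sqrt2\,m_t$ [9]. Morita, Okumura and collaborators removed such constraints for the model with one doublet by modifying the differential calculus [10].

Here we keep the bosonic expression of Ref. 3 unaltered and use the same $D$ in both terms. We allow the trace to carry weights that commute with $D$, as in Ref. 8, and we do not require a separate field for each generator. Our starting point is that chiral fermions see only some of the matrix elements of $D$, so the reality of their lagrangian does not force $iD$ to be hermitian. The remaining elements can produce a potential while the operators stay restrained. To our knowledge this branch has not been noticed before.

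In section 2 we find all the restrained derivatives. In section 3 we show that they give any gauge theory with any quartic potential, if spectator fermions are allowed. From then on we allow no extra fields. In section 4 we return to the $U(3)$ model, and in section 5 we determine exactly when the Standard Model is obtained. In section 6 we give the hermitian version. Section 7 contains a summary and states what the construction does not do.

## 2. The general derivative with restrained operators

We use the metric $(+,-,-,-)$ and $(\gamma^5)^2=1$. Let $G$ be a compact connected gauge group. The fermions $\psi=(\psi_L,\psi_R)$ take values in a sum $V=V_L\oplus V_R$ of unitary representations, with $\gamma^5\psi_L=-\psi_L$ and $\gamma^5\psi_R=\psi_R$. The scalars $\varphi$ take values in a real orthogonal representation $W$. We write $\nabla_\mu=\partial_\mu+A_\mu$, with $A_\mu$ antihermitian and the couplings absorbed in it, and $F_{\mu\nu}=[\nabla_\mu,\nabla_\nu]$.

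The only Dirac matrices invariant under proper Lorentz transformations are the combinations of $1$ and $\gamma^5$. The general derivative of first degree in the scalars is therefore

$$
D=\gamma^\mu\nabla_\mu+\gamma^5P+S,\qquad P=P_0+P_1(\varphi),\qquad S=S_0+S_1(\varphi). \tag{1}
$$

Here $P$ and $S$ are complex matrices on $V$, $P_0$ and $S_0$ are constant, and $P_1$ and $S_1$ are real-linear. Gauge covariance requires $P(h\varphi)=hP(\varphi)h^{-1}$ for $h\in G$, and likewise for $S$. Consequently

$$
P_\mu\equiv[\nabla_\mu,P]=P_1(\nabla_\mu\varphi),\qquad S_\mu\equiv[\nabla_\mu,S]=S_1(\nabla_\mu\varphi).
$$

The derivative of Ref. 3 has $S=0$ and $P$ hermitian.

Let $\langle\cdot\rangle$ be the trace over Dirac indices, normalized by $\langle1\rangle=1$, and let $\widetilde{\mathrm{Tr}}$ be the trace over $V$. The lagrangian is

$$
\mathcal L=\bar\psi iD\psi+\widetilde{\mathrm{Tr}}\,z\,\Omega,\qquad \Omega=\langle D^2\rangle^2-\langle D^4\rangle . \tag{2}
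$$

The weight $z$ is a constant positive definite matrix on $V$ that commutes with $D$ for all values of the fields. For $z=g^{-2}$ this is exactly the expression of Ref. 3. We call $\Omega$ restrained if it is a multiplication operator for every field configuration. A lagrangian has *two-term form* if it equals (2), up to an additive constant, with $\Omega$ restrained.

**Theorem 1:** *$\Omega$ is restrained if and only if*

$$
S(\varphi)\,S(\varphi')=0\quad\text{for all }\varphi,\varphi'\in W. \tag{3}
$$

*In that case*

$$
\widetilde{\mathrm{Tr}}\,z\,\Omega=\tfrac12\widetilde{\mathrm{Tr}}\,zF_{\mu\nu}F^{\mu\nu}+\widetilde{\mathrm{Tr}}\,zP_\mu P^\mu-2\,\widetilde{\mathrm{Tr}}\,z\,(PS)^2 . \tag{4}
$$

To prove the Theorem we separate the part of $D^2$ that contains no Dirac matrices, as in Ref. 3. With $\gamma^{\mu\nu}=\frac12[\gamma^\mu,\gamma^\nu]$ and $J_\mu=\{\nabla_\mu,S\}=2S\nabla_\mu+S_\mu$, we have

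$$
D^2=(\nabla^2+P^2+S^2)+\mathcal R,\qquad
\mathcal R=\tfrac12\gamma^{\mu\nu}F_{\mu\nu}+\gamma^\mu\gamma^5P_\mu+\gamma^\mu J_\mu+\gamma^5\{P,S\}.
$$

Since $\langle\mathcal R\rangle=0$, it follows that $\Omega=-\langle\mathcal R^2\rangle$. The four Dirac structures in $\mathcal R$ are orthogonal under the trace, and

$$
\langle\gamma^{\mu\nu}\gamma^{\rho\sigma}\rangle=\eta^{\mu\sigma}\eta^{\nu\rho}-\eta^{\mu\rho}\eta^{\nu\sigma},\qquad
\langle\gamma^\mu\gamma^5\gamma^\nu\gamma^5\rangle=-\eta^{\mu\nu}.
$$

Therefore

$$
\Omega=\tfrac12F_{\mu\nu}F^{\mu\nu}+P_\mu P^\mu-\{P,S\}^2-J_\mu J^\mu . \tag{5}
$$

Only the last term can be unrestrained. Moving its derivatives to the right gives

$$
J_\mu J^\mu=4S^2\nabla^2+(6SS_\mu+2S_\mu S)\nabla^\mu+2S[\nabla_\mu,S^\mu]+S_\mu S^\mu . \tag{6}
$$

Suppose that this is a multiplication operator. Its second-order part gives $S^2=0$, and differentiating this equation gives $SS_\mu+S_\mu S=0$. The first-order part then gives $SS_\mu=0$. The values of $\varphi$ and $\nabla_\mu\varphi$ at a point are arbitrary, so $S(\varphi)S_1(\xi)=0$ for all $\varphi$ and $\xi$. Taking $\xi=\varphi'-\varphi$ and adding $S(\varphi)^2=0$ yields (3).

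Conversely, (3) says that the product of any two matrices among $S_0$ and the $S_1(\xi)$ vanishes. Every term of (6) is then zero. Also $\widetilde{\mathrm{Tr}}\,z\{P,S\}^2=2\widetilde{\mathrm{Tr}}\,z(PS)^2$, because $S^2=0$ and $z$ commutes with $P$ and $S$. Thus (5) becomes (4), and the Theorem is proved.

The last term of (4) is a potential of degree at most four. It is easy to see why it does not arise in Ref. 3. If $\bar\psi iD\psi$ is required to give a real action for *unprojected* Dirac fields, then $P^\dagger=P$ and $S^\dagger=-S$, and $S^2=0$ forces $S=0$.

Higher powers of $D$ would not help when $S=0$. For $A_\mu=0$ and constant $P$, the derivative acts on a plane wave as $i\gamma^\mu k_\mu+\gamma^5P$, so that $\langle D\rangle=0$ and $D^2=P^2-k^2$. The Dirac trace of any expression formed from $D$ by sums, products and Dirac traces is then a polynomial $f(P^2-k^2)$. If it is restrained it does not depend on $k$, so $f$ is constant and there is no potential.

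For chiral fields, however, the first term of (2) is

$$
\bar\psi iD\psi=\bar\psi i\gamma^\mu\nabla_\mu\psi+i\bar\psi_L(P+S)_{LR}\psi_R-i\bar\psi_R(P-S)_{RL}\psi_L ,
$$

where $LR$ denotes the block from $V_R$ to $V_L$. The $LL$ and $RR$ blocks drop out. We obtain the real Yukawa interaction $i\bar\psi_LM(\varphi)\psi_R+\text{h.c.}$ precisely when

$$
(P+S)_{LR}=M,\qquad (P-S)_{RL}=M^\dagger . \tag{7}
$$

The factor $i$ can be absorbed in the phase of $\psi_R$. Conditions (3) and (7) are compatible with $S\neq0$. The reality of (4) is a further condition, which holds in all the constructions below.

## 3. Gauge theories with an arbitrary potential

Consider the renormalizable lagrangian

$$
\mathcal L_0=\bar\psi i\gamma^\mu\nabla_\mu\psi+\big(i\bar\psi_LM(\varphi)\psi_R+\text{h.c.}\big)-\tfrac14(F_{\mu\nu},F^{\mu\nu})+\tfrac12\nabla_\mu\varphi\cdot\nabla^\mu\varphi-U(\varphi). \tag{8}
$$

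Here $M$ is covariant and of degree at most one, and $U$ is any real invariant polynomial of degree at most four. The bracket is any invariant inner product on the Lie algebra, and it contains the gauge couplings. Couplings of Majorana type are included by taking $V_R=\overline{V_L}$ and $\psi=(\chi,\chi^c)/\sqrt2$. Topological terms are omitted throughout. We shall use the hermitian matrix

$$
\mathcal M=\begin{pmatrix}0&M\\M^\dagger&0\end{pmatrix}.
$$

**Theorem 2:** *For every lagrangian (8) there is a representation of $G$ such that, for a Dirac field $\Psi$ in that representation and any mass $m_0$, the lagrangian $\mathcal L_0+\bar\Psi(i\gamma^\mu\nabla_\mu-m_0)\Psi$ has two-term form.*

The spectators $\Psi$ have no Yukawa couplings and may be as heavy as one wishes. No bosons are added.

Lagrangian (2) is additive under direct sums, so we may build it in blocks. The first block is the original $V$, with $P=\mathcal M$, $S=0$ and a small weight $z=\epsilon$. It gives the fermionic terms of (8), together with boson kinetic terms proportional to $\epsilon$.

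All other blocks have the following shape. Given a representation $X$ and covariant matrices $P_X$, $S_X$ on it, with $S_X$ obeying (3), we take $V_L=V_R=X$ and

$$
P=\begin{pmatrix}P_X&m_0\\m_0&0\end{pmatrix},\qquad S=\begin{pmatrix}S_X&0\\0&0\end{pmatrix},\qquad z=t>0 .
$$

By (7), the fermionic term describes a Dirac field of mass $m_0$ that does not couple to $\varphi$. By (4), the bosonic term is

$$
t\,\mathrm{Tr}_X\big[F_{\mu\nu}F^{\mu\nu}+(P_X)_\mu(P_X)^\mu-2(P_XS_X)^2\big]. \tag{9}
$$

For the potential we use the familiar device of writing a polynomial as the trace of a product of matrices of first degree. Put $\hat\varphi=(1,\varphi)\in\hat W=\mathbb C\oplus W_{\mathbb C}$. By polarization, $U(\varphi)=u(\hat\varphi^{\otimes4})$ for an invariant linear form $u$. Let $X=X_0\oplus X_1\oplus X_2\oplus X_3$, with $X_k=\hat W^{\otimes k}$, and define

$$
N\xi=\xi\otimes\hat\varphi\quad(\xi\in X_0,X_1,X_2),\qquad
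N\xi=\frac{u(\xi\otimes\hat\varphi)}{4\epsilon}\in X_0\quad(\xi\in X_3).
$$

Let $S_X$ equal $N$ on $X_0\oplus X_2$ and vanish on $X_1\oplus X_3$, and let $P_X=N-S_X$. Both matrices have property (3), so this block has no scalar kinetic term. The matrix $(P_XS_X)^2$ equals $N^4$ on $X_0\oplus X_2$ and vanishes on the rest. By cyclicity, $N^4$ has trace $U/4\epsilon$ on each $X_k$. With $t=\epsilon$, the last term of (9) is therefore exactly $-U$.

The part of the scalar kinetic energy not supplied by the first block is $\nabla_\mu\varphi\cdot B\nabla^\mu\varphi$, where $B$ is symmetric and commutes with $G$. It is supplied by

$$
X=\hat W,\qquad S_X=0,\qquad P_X=\begin{pmatrix}0&\varphi^TB/2\epsilon\\ \varphi&0\end{pmatrix},\qquad t=\epsilon .
$$

These three blocks contribute $\epsilon$ times a fixed invariant form to the inner product in (8). For small $\epsilon$ the missing part is still positive definite. It remains to write it as a positive combination of the forms $-\mathrm{Tr}_X\,\xi^2$, since blocks with $P_X=S_X=0$ will then supply it.

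The center and the simple ideals of the Lie algebra are mutually orthogonal. On each simple ideal we use the adjoint action on that ideal. On the center we use the characters of $G$, whose differentials form a lattice of full rank in the dual space. The convex cone generated by the squares of these lattice vectors is dense in the cone of positive semidefinite forms. A convex set in finite dimensions has the same interior as its closure, so this cone contains every positive definite form. This completes the proof.

Theorem 2 covers models with several doublets and grand unified theories with their most general potentials. It shows that the requirement of restrained operators places no condition on the potential by itself. Any predictive content must come from limiting $V$ to the observed fermions, as we do from now on.

## 4. The GWS model using $U(3)$

Let $V$ be the triplet $(\nu_L,e_L,e_R)$, with $z=g^{-2}$. Let $H$ be the Higgs doublet, of hypercharge $\frac12$, and let $M=yH$ with $y>0$. By (4), the coupling $g_T$ that belongs to a hermitian generator $T$ is given by

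$$
g_T^{-2}=2\,\widetilde{\mathrm{Tr}}\,zT^2 . \tag{10}
$$

The hypercharges $(-\frac12,-\frac12,-1)$ give $g'=g/\sqrt3$, as in Ref. 3. The general solution of (3) and (7) that is linear in $H$ is

$$
P=\begin{pmatrix}0&(y-c)H\\(y+c')H^\dagger&0\end{pmatrix},\qquad
S=\begin{pmatrix}0&cH\\c'H^\dagger&0\end{pmatrix},\qquad cc'=0 .
$$

The scalar part of (4) is then

$$
\frac{2y(y-c+c')}{g^2}\,|\nabla H|^2-\frac{2y^2(c^2+c'^2)}{g^2}\,|H|^4 .
$$

The kinetic term is canonical when $y(c-c')=y^2-g^2/2$. Since $c^2+c'^2=(c-c')^2$, the quartic coupling is

$$
\lambda=\frac{(g^2-2y^2)^2}{2g^2}. \tag{11}
$$

Thus any nonzero Yukawa constant is obtained with the same $D$ in both terms, and a quartic interaction comes with it. The potential vanishes only at $y=g/\sqrt2$, which is the value in Ref. 3 before rescaling. For a light lepton, (11) gives the value $g^2/2$ familiar from $SU(2/1)$ models, here with an ordinary trace. There is still no quadratic term in the potential. We shall now see that it needs a second family.

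## 5. The Standard Model with quarks and family mixing

Let $V_L$ consist of $n$ copies of the doublets $Q$ and $\ell$, and let $V_R$ consist of $n$ copies of the singlets $u$, $d$ and $e$. With $\tilde H=i\sigma^2H^*$, the matrix $M(H)$ has the blocks

$$
\tilde H\otimes Y_u:\ u\to Q,\qquad H\otimes Y_d:\ d\to Q,\qquad H\otimes Y_e:\ e\to\ell .
$$

The $Y$'s are arbitrary invertible complex $n\times n$ matrices. By the Standard Model we mean (8) with these fermions, gauge couplings $g_3$, $g$ and $g'$, scalar kinetic term $|\nabla H|^2$, and

$$
U=-\mu_H^2|H|^2+\lambda|H|^4,\qquad \mu_H^2\neq0 .
$$

**Theorem 3:** *The Standard Model has two-term form, with no additional fields, if and only if $n\ge2$ and*

$$
\frac3{g^2}-\frac1{g'^2}=\frac4{3g_3^2},\qquad 3g^2<4g_3^2 . \tag{12}
$$

*There is no further condition on $Y_u$, $Y_d$, $Y_e$, $\mu_H^2$ or $\lambda$.*

Conditions (12) are equivalent to $\sin^2\theta_W=\frac14+\alpha/3\alpha_s<\frac9{20}$.

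We first prove that (12) is necessary. This computation is the same as for the weighted spectral action [8]. The five multiplets are inequivalent and $z$ commutes with $G$, so $z$ consists of five positive family matrices $z_Q,z_u,z_d,z_\ell,z_e$. It also commutes with $P+S$, so (7) gives

$$
z_QY_u=Y_uz_u,\qquad z_QY_d=Y_dz_d,\qquad z_\ell Y_e=Y_ez_e .
$$

Hence $z_Q$, $z_u$ and $z_d$ have a common trace $a>0$, and $z_\ell$ and $z_e$ have a common trace $b>0$. The hypercharges of $Q,u,d,\ell,e$ are $\frac16,\frac23,-\frac13,-\frac12,-1$, and (10) gives

$$
g_3^{-2}=4a,\qquad g^{-2}=3a+b,\qquad g'^{-2}=\tfrac{11}3a+3b . \tag{13}
$$

These equations have a positive solution exactly when (12) holds.

Next suppose that $n=1$. By Schur's lemma, $P_0$ and $S_0$ are multiples of the identity on each multiplet, so $S_0^2=0$ gives $S_0=0$. The span of the images of all the $S(H)$ is invariant under $G$. It is therefore a sum of multiplets, and $P_0$ preserves it. By (3), every $S(H)$ vanishes on it. Thus $SP_0S=0$, and by cyclicity the potential in (4) reduces to $2\widetilde{\mathrm{Tr}}\,z(P_1S_1)^2$. This is homogeneous of degree four, contrary to $\mu_H^2\ne0$.

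We now construct $D$ when $n\ge2$ and (12) holds. Solve (13) for $a$ and $b$, and take $z=x\equiv a/n$ on all quarks and $z=b/n$ on all leptons. This gives the correct gauge couplings. We have

$$
\widetilde{\mathrm{Tr}}\,z\mathcal M^2=2\sigma|H|^2,\qquad
\sigma=3x\,\mathrm{tr}(Y_u^\dagger Y_u+Y_d^\dagger Y_d)+\mathrm{tr}(z_eY_e^\dagger Y_e), \tag{14}
$$

where $\mathrm{tr}$ runs over families.

Choose family bases for $Q$ and $u$ in which $(Y_u)_{11}=(Y_u)_{22}=y>0$. To do so, make $Y_u$ diagonal and positive, and then rotate the first two families of both $Q$ and $u$ by $45^\circ$. If these two are the top and the charm, then $y=(y_t+y_c)/2$.

Define four covariant matrices, each the identity in color and each with a single nonzero block:

$$
N_1=\tilde H:\ u_1\to Q_1,\qquad N_2=\tilde H^\dagger:\ Q_2\to u_2,
$$

$$
E=1:\ Q_2\to Q_1,\qquad E'=1:\ u_1\to u_2 .
$$

The derivative is (1) with

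$$
P=\mathcal M-cN_1+c'N_2,\qquad S=cN_1+c'N_2+mE+m'E' . \tag{15}
$$

Conditions (7) hold for all values of the constants, so the fermionic term is that of the Standard Model. The image of $S$ lies in $Q_1\oplus u_2$, and $S$ vanishes on this subspace. Hence (3) holds and we may use (4).

Since $N_1N_2=0$, and there are three colors,

$$
\widetilde{\mathrm{Tr}}\,zP_\mu P^\mu=\big[2\sigma+6xy(c'-c)\big]\,|\nabla H|^2 . \tag{16}
$$

The only nonzero block of $S$ goes from $Q_2\oplus u_1$ to $Q_1\oplus u_2$. Therefore only the block of $P$ that goes in the opposite direction enters the potential. For each color, the product of these two blocks is

$$
\begin{pmatrix}0&y\tilde H\\y\tilde H^\dagger&0\end{pmatrix}
\begin{pmatrix}m&c\tilde H\\c'\tilde H^\dagger&m'\end{pmatrix}
=y\begin{pmatrix}c'\tilde H\tilde H^\dagger&m'\tilde H\\m\tilde H^\dagger&c|H|^2\end{pmatrix}.
$$

Squaring and taking the trace, we find

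$$
2\,\widetilde{\mathrm{Tr}}\,z(PS)^2=6xy^2\big[(c^2+c'^2)|H|^4+2mm'|H|^2\big]. \tag{17}
$$

Finally, put

$$
\delta=\frac{1-2\sigma}{6xy},\qquad \rho^2=\frac{\lambda}{3xy^2}-\delta^2,
$$

where $\rho$ is real or purely imaginary, and choose

$$
c=\frac{\rho-\delta}2,\qquad c'=\frac{\rho+\delta}2,\qquad mm'=-\frac{\mu_H^2}{12xy^2}. \tag{18}
$$

Then (16) equals $|\nabla H|^2$ and (17) equals $U$. The Theorem is proved.

With $S=0$, equation (16) would impose the mass sum rule $\sigma=\frac12$, and (17) would vanish. The nilpotent term removes the sum rule and supplies the potential at the same time. The need for more than one family recalls the Connes-Lott model [6], although there it has a different cause.

The construction modifies $\mathcal M$ only in the up-quark couplings, and the leptons enter it only through $b$ and $\sigma$. It therefore also works with right-handed neutrinos, which carry no charges and do not change (13). Their Majorana masses are included as in section 3.

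Relation (12) is to be read as a boundary condition at some scale. With one-loop running, Ref. 8 finds that the measured gauge couplings satisfy it at about $10^{10}$ GeV, with $a\simeq0.58$ and $b\simeq1.37$. In the weighted spectral action the same boundary condition leads to a Higgs mass of about 190 GeV. By Theorem 3, lagrangian (2) reproduces the Standard Model at that scale with the observed Higgs mass, fermion masses and mixings.

## 6. A hermitian derivative using $8\times8$ Dirac matrices

One may prefer $iD$ to be hermitian on all spinors. By section 2 this excludes a potential when the Dirac matrices are $4\times4$, so we double their size. Let $\tau_j$ be Pauli matrices acting on the new index, and put

$$
D=\gamma^\mu\nabla_\mu+\gamma^5\sum_{j=1}^3\tau_j\Phi_j . \tag{19}
$$

The $\Phi_j$ are hermitian, covariant and of degree at most one in $H$. We keep lagrangian (2), with $\langle\cdot\rangle$ now the normalized $8\times8$ trace. We place $\psi_L$ in the subspace $\tau_3=1$ and $\psi_R$ in the subspace $\tau_3=-1$, so that no fermions are added.

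The traceless part of $D^2$ is now

$$
\mathcal R=\tfrac12\gamma^{\mu\nu}F_{\mu\nu}+\sum_j\gamma^\mu\gamma^5\tau_j\Phi_{j\mu}+\sum_{j<k}\tau_j\tau_k[\Phi_j,\Phi_k],
$$

where $\Phi_{j\mu}=[\nabla_\mu,\Phi_j]$. Hence $\Omega$ is always restrained:

$$
\Omega=\tfrac12F_{\mu\nu}F^{\mu\nu}+\sum_j\Phi_{j\mu}\Phi_j^{\ \mu}+\sum_{j<k}[\Phi_j,\Phi_k]^2 . \tag{20}
$$

This is the usual reduction of a seven-dimensional Yang-Mills theory, and its potential is non-negative. With $Z=\Phi_1-i\Phi_2$, the fermionic term has $M=Z_{LR}$, while $\Phi_3$ drops out of it by chirality. The contribution of $\Phi_1$ and $\Phi_2$ alone to the bosonic term is

$$
\widetilde{\mathrm{Tr}}\,z\big(Z_\mu^\dagger Z^\mu-\tfrac14[Z,Z^\dagger]^2\big).
$$

**Theorem 4:** *Let $n=3$ and $\mu_H^2>0$, and suppose that*

$$
\sigma_*\equiv\frac{\mathrm{tr}(Y_u^\dagger Y_u+Y_d^\dagger Y_d)}{4g_3^2}+\frac{\mathrm{tr}\,Y_e^\dagger Y_e}{g^2}<\frac12 . \tag{21}
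$$

*Then the Standard Model has two-term form with a derivative (19), and with no additional fields, if and only if (12) holds and $\lambda>0$.*

The necessity of (12) follows as before, because $z$ commutes with $Z$. The potential is bounded below, so $\mu_H^2>0$ requires $\lambda>0$.

For the converse we obtain the negative mass term from noncommuting constant matrices. This is the Nielsen-Olesen instability, whose analogues have been used for Higgs fields in matrix models [11]. Here it must be arranged without adding fields or disturbing the given Yukawa matrices.

Take $Y_e=\mathrm{diag}(y_1,y_2,y_3)$ with $y_i>0$. Give the quarks the weight $a/3$ and the three lepton families the weights $w$, $w$ and $b-2w$, where $0<w<b/2$. Then (13) holds. Write $\sigma=\sigma_q+\sigma_\ell$ for the quark and lepton parts of (14). Since $b<g^{-2}$, we have $\sigma\le\sigma_*$ for every $w$.

On the quarks take $\Phi_1=\mathcal M$, $\Phi_2=0$ and $\Phi_3=r\mathcal M$, with $r$ real. These matrices commute, so they give no potential.

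On the leptons take $\Phi_3=0$ and $Z=Z_0+Z_1$, with

$$
Z_1=\begin{pmatrix}0&H\otimes Y_e\\H^\dagger\otimes Y'&0\end{pmatrix},\qquad
Z_0^\dagger=m\begin{pmatrix}1\otimes Y_eY'&0\\0&Y'Y_e\end{pmatrix},\qquad
Y'=Y_e+sE_{12}.
$$

Here $m$ and $s$ are positive, and the $E_{ij}$ are matrix units in family space. These matrices commute with $z$, because only the first two families are mixed. The Yukawa terms are the correct ones, and the coefficient of $|\nabla H|^2$ is

$$
2\sigma+ws^2+2r^2\sigma_q . \tag{22}
$$

Direct multiplication gives $[Z_0^\dagger,Z_1]=0$, so $[Z,Z^\dagger]=[Z_0,Z_0^\dagger]+[Z_1,Z_1^\dagger]$. The Jacobi identity and cyclicity give

$$
\widetilde{\mathrm{Tr}}\,z[Z_0,Z_0^\dagger][Z_1,Z_1^\dagger]
=\widetilde{\mathrm{Tr}}\,zZ_0^\dagger\big[[Z_1,Z_0],Z_1^\dagger\big]
=-\widetilde{\mathrm{Tr}}\,z[Z_1,Z_0][Z_1,Z_0]^\dagger .
$$

Up to a constant, the potential is therefore

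$$
-\tfrac12\widetilde{\mathrm{Tr}}\,z[Z_1,Z_0][Z_1,Z_0]^\dagger+\tfrac14\widetilde{\mathrm{Tr}}\,z[Z_1,Z_1^\dagger]^2 . \tag{23}
$$

By gauge invariance the first term is $-\kappa m^2|H|^2$, with $\kappa\ge0$ independent of $m$. If $\kappa$ were zero, $Z_0$ would commute with $Z_1$, and hence with $Z_1^2$. The lower blocks of $Z_0$ and $Z_1^2$ are $m(Y'Y_e)^\dagger$ and $|H|^2Y'Y_e$, so $Y'Y_e$ would be normal. But $Y'Y_e=Y_e^2+sy_2E_{12}$ is triangular and not diagonal, so it is not normal. Hence $\kappa>0$.

The two diagonal blocks of $[Z_1,Z_1^\dagger]$ are

$$
-HH^\dagger\otimes\big(sy_1(E_{12}+E_{21})+s^2E_{22}\big),\qquad
|H|^2\big(sy_2(E_{12}+E_{21})+s^2E_{11}\big).
$$

The second term of (23) is thus $\lambda|H|^4$, provided that

$$
\tfrac12\,ws^2(s^2+y_1^2+y_2^2)=\lambda . \tag{24}
$$

For each $w$, equation (24) has a positive solution $s$, and this solution obeys $ws^2\le\sqrt{2\lambda w}$. By (21) we can choose $w$ so small that $2\sigma+ws^2<1$. Since $\sigma_q>0$, a real $r$ then makes (22) equal to one. The choice $m^2=\mu_H^2/\kappa$ completes the proof.

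At $10^{10}$ GeV the top Yukawa coupling has fallen to about 0.6 [12]. This gives $\sigma_*\approx0.2$, so (21) holds in nature. The condition $\lambda>0$ is a real test, because the running quartic coupling passes through zero near this same scale, at a point that depends strongly on the top mass [12]. We make no claim about its sign there. A negative sign would exclude the hermitian version for the minimal Standard Model, and would leave Theorem 3 unaffected.

## 7. Summary and remarks

We found the exact condition under which the lagrangian of Chaves and Morales is restrained: all products of the scalar part $S$ of the derivative with itself must vanish. A nonzero $S$ of this kind leaves the potential $2\widetilde{\mathrm{Tr}}\,z(PS)^2$. With spectator fermions, every renormalizable gauge theory can then be written with two terms.

Without spectators, the two terms give the whole Standard Model, including color, quark mixing and spontaneous symmetry breaking, and there is no surplus scalar. The only requirements are two or more families and relation (12), which the running gauge couplings satisfy near $10^{10}$ GeV. A potential requires giving up either the hermiticity of $iD$ on unprojected spinors or the use of $4\times4$ Dirac matrices, and we have given a construction for each choice.

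The construction has limits. It accommodates the Yukawa matrices and the Higgs parameters but does not predict them, since they are traded for entries of $D$. It has two independent gauge couplings, because equal weights for quarks and leptons would give the $SU(5)$ relations, which the minimal Standard Model does not satisfy. The trace in section 5 is invariant under $U(12n)\times U(3n)$, but this group, like $U(3)$ in the original model, only organizes the fields: a general local transformation in it does not preserve the form (1). Finally, our theorems are identities between classical lagrangians. They do not protect the Higgs mass from radiative corrections or explain why the boundary condition should hold at one particular scale.

## References

1. Y. Ne'eman, *Phys. Lett.* **B81** (1979) 190; D. B. Fairlie, *Phys. Lett.* **B82** (1979) 97.
2. N. S. Manton, *Nucl. Phys.* **B158** (1979) 141.
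3. M. Chaves and H. Morales, *Mod. Phys. Lett.* **A13** (1998) 2021, hep-th/9801088.
4. M. Chaves and H. Morales, *Mod. Phys. Lett.* **A15** (2000) 197, hep-th/9911162; M. Chaves, hep-th/0102055 and hep-th/0308177.
5. D.-F. Wang and H.-S. Song, "Maximally generalized Yang-Mills model and dynamical breaking of gauge symmetry", *Commun. Theor. Phys.* (2006); D.-F. Wang, X.-Y. Sun and C. Liang, arXiv:1111.4769.
6. A. Connes and J. Lott, *Nucl. Phys. B (Proc. Suppl.)* **18B** (1991) 29.
7. A. H. Chamseddine and A. Connes, *Commun. Math. Phys.* **186** (1997) 731 and *JHEP* **09** (2012) 104; A. H. Chamseddine and W. D. van Suijlekom, arXiv:1904.12392.
8. L. Carminati, B. Iochum and T. Schücker, hep-th/9706105, sections 2.2 and 2.3, and references therein.
9. I. S. Sogami, *Prog. Theor. Phys.* **94** (1995) 117; see also hep-ph/9606278.
10. K. Morita and Y. Okumura, hep-th/9510099; Y. Okumura et al., hep-th/9510038.
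11. N. K. Nielsen and P. Olesen, *Nucl. Phys.* **B144** (1978) 376; H. Steinacker and J. Zahn, arXiv:1401.2020.
12. D. Buttazzo, G. Degrassi, P. P. Giardino, G. F. Giudice, F. Sala, A. Salvio and A. Strumia, *JHEP* **12** (2013) 089, arXiv:1307.3536.
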